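\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HFn}{\widehat{HF}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{On locally maximal fixed points of symplectic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the local Le Calvez--Yoccoz theorem in higher dimensions. On a surface, an irrationally elliptic fixed point of a symplectic map is never locally maximal, that is, isolated as an invariant set. \c{C}ineli, Ginzburg, G\"urel and Mazzucchelli asked whether the same holds in higher dimensions. The answer is negative, and we determine exactly which symplectic matrices occur as the linear part of a fixed point that is isolated to finite order. They are the matrices that either have $1$ as an eigenvalue, or have zero Krein signature at every unit eigenvalue which is not a root of unity. Arbitrary resonances and Jordan blocks are allowed. We also extend the Le Calvez--Yoccoz index theorem to such points. If the local Floer homology is non-zero, then it is periodic under iteration up to the mean index shift, and at multiples of the period it is self-dual and agrees with the Conley index.
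\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

This paper concerns the way the linearization of a symplectic map at a fixed point constrains the invariant sets nearby. A fixed point is \emph{locally maximal} if it has a neighborhood containing no other full orbit. Hyperbolic points have this property, and we ask which other points can have it.

In dimension two the answer comes from the index theorem of Le Calvez and Yoccoz \cite{LCY}. For a locally maximal fixed point of an area- and orientation-preserving map, the Lefschetz indices of the iterates form a periodic sequence, and they are non-positive at multiples of the period. In particular, an irrationally elliptic point is never locally maximal. Franks \cite{Fr} obtained this consequence from the Conley index. Recently, Hryniewicz and Le Calvez \cite{HLC} used the index theorem to show that irrational invariant tori of three-dimensional Reeb flows are never isolated.

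In higher dimensions there are analogues under global hypotheses. Ginzburg and G\"urel \cite{GG18} proved that no fixed point of a Hamiltonian pseudo-rotation of $\C P^n$ is locally maximal. \c{C}ineli, Ginzburg, G\"urel and Mazzucchelli \cite[Theorem B]{CGGM} proved the same for the closed orbits of a non-degenerate, dynamically convex Reeb flow on the standard sphere with finitely many simple closed orbits. They left the local problem open \cite[Section 1.2 and Appendix]{CGGM}: can an elliptic fixed point, non-degenerate for all iterates, be locally maximal in dimension greater than two?

The closest earlier work concerns equilibria of autonomous systems. Moser \cite{Mo} gave an elliptic equilibrium in $1:-1$ resonance, with a Hamiltonian of the form
\[
\tfrac12\bigl(|z_1|^2-|z_2|^2\bigr)+\bigl(|z_1|^2+|z_2|^2\bigr)\Re(z_1z_2),
\]
that has no non-constant periodic orbits, because $\Im(z_1z_2)$ is strictly monotone. This monotonicity excludes all non-constant bounded orbits. So a time-$t$ map of his flow already answers the question above, although the connection seems not to have been pointed out. In the other direction, a non-zero signature forces periodic orbits near an equilibrium, by Fadell and Rabinowitz \cite{FR} and Szulkin \cite{Sz}; see Dancer and Rybicki \cite{DR} for degenerate equilibria.

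Our contribution is a classification for maps, valid for every symplectic matrix, together with the form in which the index theorem survives. The classification differs from what equilibria would suggest, since signatures at roots of unity are unconstrained.

\subsection{Main results}

By a \emph{germ} we mean a germ $\varphi$ of a $C^\infty$ symplectomorphism of $(\R^{2n},0)$. Its \emph{linear part} is $P=d\varphi(0)$. All homology groups have coefficients in $\Z_2$. We call $\varphi$ \emph{visible} if its local Floer homology at the origin is non-zero. This is automatic when $1$ is not an eigenvalue of $P$.

We say that $\varphi$ is \emph{isolated to finite order} if there are a Lipschitz function $L$, an integer $K\geq1$ and a constant $c>0$ such that
\begin{equation}\label{eq:lyap}
L(\varphi(z))-L(z)\geq c|z|^K\qquad\text{for all $z$ near $0$.}
\end{equation}
The origin is then locally maximal for $\varphi$, and for every germ with the same $K$-jet; see Lemma \ref{lem:uniform}. Hyperbolic germs satisfy \eqref{eq:lyap} with $K=2$. By the \L{}ojasiewicz inequality, so does every analytic germ with an analytic strict Lyapunov function, for some $K$.

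For $|\lambda|=1$, let $\sigma_P(\lambda)$ be the \emph{Krein signature} of $P$ at $\lambda$, that is, the signature of the Hermitian form $i\omega(u,\bar v)$ on the generalized $\lambda$-eigenspace. We call $P$ \emph{balanced} if $\sigma_P(\lambda)=0$ whenever $\lambda$ is not a root of unity. Our main result is the following.

\begin{maintheorem}\label{thm:main}
Let $P\in\Sp(2n)$.
\begin{enumerate}
\item[(i)] $P$ is the linear part of a visible germ isolated to finite order if and only if $P$ is balanced.
\item[(ii)] $P$ is the linear part of a germ isolated to finite order if and only if $P$ is balanced or has $1$ as an eigenvalue.
\end{enumerate}
In both cases the germ can be taken real analytic.
\end{maintheorem}

\begin{maincorollary}\label{cor:elliptic}
If $n$ is even, every symplectic manifold of dimension $2n$ has a Hamiltonian diffeomorphism with a locally maximal fixed point that is elliptic and non-degenerate for all iterates. If $n$ is odd, no such fixed point is isolated to finite order.
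\end{maincorollary}

Section \ref{sec:examples} contains a polynomial example, and an example on an analytic strictly convex hypersurface. The latter shows that the finiteness assumption in \cite[Theorem B]{CGGM} is needed even for irrationally elliptic orbits.

Let us outline the proof of Theorem \ref{thm:main}. Condition \eqref{eq:lyap} lets us replace $\varphi$ by a truncated normal form. This is an autonomous Hamiltonian flow composed with an element of a compact group of symmetries. Local maximality rules out relative equilibria, so the critical groups of the Hamiltonian do not change when we add any multiple of a momentum. Large positive and large negative multiples shift these groups by amounts whose difference is a sum of Krein signatures. A suitable fixed subspace isolates one term of the sum.

The same argument gives an index theorem. Write $\Delta$ for the mean index, $\HFn_j(\varphi)=HF_{j+\Delta(\varphi)}(\varphi,0)$ for the local Floer homology centered at the mean index, and $CH_*(\varphi)$ for the homology Conley index of the origin.

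\begin{maintheorem}\label{thm:index}
Let $\varphi$ be a visible germ isolated to finite order, with linear part $P$. Let $N\geq1$ be the least common multiple of the orders of the roots of unity of the form $\lambda/|\lambda|$, where $\lambda$ is an eigenvalue of $P$. Then:
\begin{enumerate}
\item[(i)] $P$ is balanced and $N\Delta(\varphi)\in2\Z$;
\item[(ii)] the graded group $\HFn_*(\varphi^k)$, $k\geq1$, depends only on $k$ modulo $N$;
\item[(iii)] if $N$ divides $k$, then $\HFn_j(\varphi^k)\cong CH_{n+j}(\varphi)\cong CH_{n-j}(\varphi)$ for all $j$.
\end{enumerate}
\end{maintheorem}

The existence half of Theorem \ref{thm:main} rests on the next result. We prove it by induction on the dimension, removing isotropic eigenvectors by symplectic reduction.

\begin{maintheorem}\label{thm:existence}
Every balanced $P\in\Sp(2n)$ is the linear part of a visible germ isolated to finite order of the form $S\circ\varphi_F$. Here $S$ is linear and $\varphi_F$ is the time-one map of an $S$-invariant polynomial Hamiltonian.
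\end{maintheorem}

\begin{remark}
Our obstructions use \eqref{eq:lyap}. We do not prove that a visible, locally maximal fixed point must be balanced when its isolation is due to infinitely flat terms.
\end{remark}

\section{Preliminaries}

We write $V=\R^{2n}$ and $\omega=dp\wedge dq$, and define $X_F$ by $\omega(X_F,\cdot)=-dF$. The flow of $X_F$ is $\varphi_F^t$, and $\varphi_F=\varphi_F^1$.

\subsection{Krein signatures and the mean index}\label{sec:linear}

The multiplicative Jordan decomposition gives
\[
P=Se^A,\qquad SA=AS,
\]
where $S\in\Sp(2n)$ is diagonalizable over $\C$ with eigenvalues of modulus one, and $A\in\mathfrak{sp}(2n)$ has real eigenvalues. Let $Q$ be the quadratic Hamiltonian of $A$. The closure $T$ of the group generated by $S$ is compact and abelian, and it preserves $Q$. We fix a $T$-invariant compatible complex structure $J$ and use the associated Euclidean norm.

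The complexification of $V$ splits into weight spaces $V_\chi$ indexed by the characters of $T$. The space $V_\chi$ is the eigenspace of $S$ for $\lambda=\chi(S)$, and $\chi$ has finite order exactly when $\lambda$ is a root of unity. Let $\sigma(\chi)$ be the signature of $\kappa(u,v)=i\omega(u,\bar v)$ on $V_\chi$. This space is the sum of the generalized eigenspaces of $P$ for the eigenvalues $r\lambda$, $r>0$. The sums over $r<1$ and over $r>1$ are $\kappa$-isotropic, dual to each other, and orthogonal to the summand with $r=1$. Hence
\begin{equation}\label{eq:sigma}
\sigma(\chi)=\sigma_P(\chi(S)).
\end{equation}

Let $\xi$ be in the Lie algebra of $T$, with quadratic Hamiltonian $\mu_\xi$. It acts on $V_\chi$ by a scalar $i\,w_\chi(\xi)$, with $w_\chi(\xi)\in\R$. The form $\mu_\xi$ has kernel $\ker\xi$. Up to an overall sign, its signature is
\begin{equation}\label{eq:signature}
2\sum_{w_\chi(\xi)>0}\sigma(\chi).
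\end{equation}

By \cite{SZ}, the mean index of a symplectic path from the identity to $P$ satisfies, up to a sign convention for $\sigma_P$,
\begin{equation}\label{eq:rho}
e^{\pi i\Delta}=(-1)^{m}\prod_{|\lambda|=1,\ \Im\lambda>0}\lambda^{\sigma_P(\lambda)},
\end{equation}
where $2m$ is the number of negative real eigenvalues. If $1$ is not an eigenvalue of $P$, the difference $\delta(P)=\mu_{cz}-\Delta$ between the Conley--Zehnder index and the mean index does not depend on the path. It is additive under direct sums and changes sign under conjugation by an anti-symplectic linear map. By \eqref{eq:sigma} and \eqref{eq:rho}, it is constant along the family $Se^{tA}$ whenever $1$ is not an eigenvalue of $S$.

\subsection{Critical groups and the Conley index}

Let $F$ be a smooth function on $\R^d$ with an isolated critical point at the origin and $F(0)=0$. Its critical groups are
\[
C_*(F)=H_*\bigl(\{F<0\}\cup\{0\},\{F<0\}\bigr),
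\]
computed near the origin. We use the following standard properties; see \cite{GM,Ch,Co}.
\begin{itemize}
\item[(C1)] They are constant along a smooth family of functions for which $0$ is the only critical point in a fixed ball.
\item[(C2)] They satisfy the K\"unneth formula. For a non-degenerate quadratic form they equal $\Z_2$, in the degree given by its index.
\item[(C3)] $C_*(F)$ is the homology Conley index of $\{0\}$ for the flow of $-\nabla F$, and $C_j(-F)\cong C_{d-j}(F)$.
\end{itemize}

For a map $\varphi$, the group $CH_*(\varphi)$ is the homology of an index pair modulo the generalized kernel of the index map; see \cite{Mr,FrR}. It is unchanged by conjugation and by passing to a positive iterate. For the time-$t$ map of a flow, $t>0$, it is the homology Conley index of the flow. For both maps and flows, the index is constant along families with a common isolating neighborhood.

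\subsection{Local Floer homology}

Changing the Hamiltonian isotopy that generates a germ shifts the grading of its local Floer homology and its mean index by the same amount. So the $\R$-graded group $\HFn_*(\varphi)$ depends only on the symplectic conjugacy class of $\varphi$. We need the following facts from \cite{Gi,GG10}.
\begin{itemize}
\item[(F1)] $\HFn_*$ is constant along a smooth family of germs with constant mean index for which $0$ is the only fixed point in a fixed ball.
\item[(F2)] $\HFn_*$ satisfies the K\"unneth formula. If $1$ is not an eigenvalue of $P$, then $\HFn_*(\varphi)$ is $\Z_2$ in degree $\delta(P)$.
\item[(F3)] If $0$ is an isolated critical point of $F\colon\R^{2n}\to\R$ and $\epsilon>0$ is small, then $HF_j(\epsilon F,0)\cong C_{n\pm j}(F)$. The sign depends on conventions and will not matter.
\end{itemize}

\section{A symmetric local model}

In this section we replace a germ isolated to finite order by one that commutes with $T$, and compute the invariants of the latter.

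\subsection{Reduction to normal form}

\begin{lemma}\label{lem:uniform}
Suppose that $\varphi$ satisfies \eqref{eq:lyap} and that $\psi$ is a germ with the same $K$-jet. Then the origin is locally maximal for both germs. Moreover, $CH_*(\varphi)\cong CH_*(\psi)$ and $\HFn_*(\varphi^k)\cong\HFn_*(\psi^k)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Write $\psi=\varphi\circ g$ and set $\varphi_s(z)=\varphi(g(sz)/s)$ for $s\in(0,1]$, with $\varphi_0=\varphi$. This is a smooth family of germs, and $\varphi_s(z)=\varphi(z)+O(|z|^{K+1})$ uniformly in $s$. Since $L$ is Lipschitz, there is a closed ball $B$ on which $L\circ\varphi_s-L\geq\frac c2|z|^K$ for all $s$.

If $(z_j)_{j\in\Z}$ is an orbit of $\varphi_s$ in $B$, then $\sum|z_j|^K<\infty$, so $z_j\to0$ as $j\to\pm\infty$. Summing the inequality over $j$ gives $\frac c2\sum|z_j|^K\leq L(0)-L(0)=0$. Thus $B$ isolates the origin for all $s$. For each $k$, a smaller ball therefore contains no other fixed point of $\varphi_s^k$. The isomorphisms follow by continuation and (F1).
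\end{proof}

The next lemma is a version of the classical Birkhoff--Takens normal form; cf.\ \cite{BC}. We prove it in the generality we need.

\begin{lemma}\label{lem:normal}
For every germ $\varphi$ with linear part $P$ and every $K$, there is a $T$-invariant polynomial $F=Q+O(|z|^3)$ such that a symplectic conjugate of $\varphi$ has the same $K$-jet as $S\circ\varphi_F$.
\end{lemma}

\begin{proof}
Suppose that $\varphi=S\circ\varphi_F+O(|z|^{d-1})$ for some $d\geq3$. This holds for $d=3$ with $F=Q$. Since both maps are symplectic,
\[
\varphi=S\circ\varphi_F\circ(\id+X_G)+O(|z|^d)
\]
for some $G$ in the space $\mathcal P_d$ of homogeneous polynomials of degree $d$. For $U\in\mathcal P_d$, replacing $\varphi$ by $\varphi_U^{-1}\varphi\varphi_U$ replaces $G$ by $G+U-U\circ P$. For $W\in\mathcal P_d$ we have
\[
\varphi_{F+W}=\varphi_F\circ(\id+X_{\overline W})+O(|z|^d),
\qquad \overline W=\int_0^1W\circ e^{tA}\,dt.
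\]

Let $\mathcal E\subset\mathcal P_d$ be the generalized $1$-eigenspace of $U\mapsto U\circ P$. We can choose $U$ so that $G+U-U\circ P\in\mathcal E$. The actions of $S$ and $e^A$ on $\mathcal P_d$ commute. The first is diagonalizable with eigenvalues of modulus one, and the second has positive eigenvalues. It follows that $S$ acts trivially on $\mathcal E$ and that the $e^{tA}$ act unipotently. So the elements of $\mathcal E$ are $T$-invariant, and $W\mapsto\overline W$ is invertible on $\mathcal E$.

Choose $W\in\mathcal E$ with $\overline W=G+U-U\circ P$ and replace $F$ by $F+W$. The error is now $O(|z|^d)$, and the lemma follows by induction.
\end{proof}

\subsection{Invariants of the model}\label{sec:model}

Throughout this subsection, $F=Q+O(|z|^3)$ is a $T$-invariant polynomial, and the origin is locally maximal for $\psi=S\circ\varphi_F$. Let $B$ be a closed isolating ball. Since $\psi^j=S^j\varphi_F^j$ and $S$ preserves $B$,
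\begin{equation}\label{eq:flow}
\text{the origin is the only full orbit of $X_F$ contained in $B$.}
\end{equation}

By a \emph{fixed subspace} we mean the fixed set $U$ of a closed subgroup of $T$. It is symplectic, and it is invariant under $T$ and under the flow of $X_F$. On $U$, this flow is generated by $F|_U$. In particular, $0$ is the only critical point of $F|_U$ in $B$.

\begin{lemma}\label{lem:dual}
Let $U$ be a fixed subspace of dimension $2m$. Then $C_*(F|_U)$ is the homology Conley index of the origin for the flow of $X_F$ on $U$, and $C_{m+j}(F|_U)\cong C_{m-j}(F|_U)$.
\end{lemma}

\begin{proof}
On $U$, consider the vector fields $Y_t=\cos t\,X_F+\sin t\,\nabla F$. We have $dF(Y_t)=\sin t\,|\nabla F|^2$. If $\sin t\neq0$, every full orbit in $B\cap U$ therefore tends to $0$ in both time directions, and so is constant. If $\sin t=0$, the same conclusion is \eqref{eq:flow}. By continuation, $X_F$, $\nabla F$ and $-\nabla F$ have the same Conley index. Now apply (C3).
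\end{proof}

The next lemma is a finite-dimensional form of the change-of-index argument in variational bifurcation theory; cf.\ \cite{FR,Sz,DR}.

\begin{lemma}\label{lem:wall}
Let $U$ be a fixed subspace and let $\xi$ be in the Lie algebra of $T$. Write $U=U_0\oplus U_1$, where $U_0=U\cap\ker\xi$ and $U_1=\xi U$. Then, for both choices of sign,
\[
C_*(F|_U)\cong C_{*-\ind(\pm\mu_\xi|_{U_1})}(F|_{U_0}).
\]
\end{lemma}

\begin{proof}
Set $F_t=(F+t\mu_\xi)|_U$ for $t\in\R$. If $z\in B\cap U$ is a critical point of $F_t$, then $X_F(z)=-t\xi z$. By equivariance, $s\mapsto e^{-st\xi}z$ is an orbit of $X_F$. It stays in $B$, so $z=0$ by \eqref{eq:flow}. By (C1), the groups $C_*(F_t)$ do not depend on $t$.

Along $U_0$, the derivative of $F_t$ in the directions of $U_1$ vanishes, because it is a $\xi$-invariant linear form on $U_1$. For $|t|$ large, the Hessian of $F_t$ at $0$ is non-degenerate on $U_1$ and has the index of $t\mu_\xi|_{U_1}$. The Morse lemma with parameters then identifies $F_t$, near $0$, with the sum of $F|_{U_0}$ and a non-degenerate quadratic form of that index. The claim follows from (C2).
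\end{proof}

For $k\geq1$, set $V_k=\ker(S^k-\id)$ and $2n_k=\dim V_k$. Let $W_k$ be the symplectic complement of $V_k$, and put $\delta_k=\delta(S^k|_{W_k})$. Note that $V_1$ is the fixed set of $T$.

\begin{lemma}\label{lem:floer}
We have $\HFn_{j+\delta_k}(\psi^k)\cong C_{n_k+j}(F|_{V_k})$ for all $j$. In particular, $\psi$ is visible if and only if $C_*(F|_{V_1})\neq0$.
\end{lemma}

\begin{proof}
For $z=(v,w)\in V_k\oplus W_k$ and $s\in[0,1]$, put
\[
F_s(v,w)=(1-s)\bigl(F(v,0)+Q(0,w)\bigr)+sF(v,w).
\]
These functions are $T$-invariant and have quadratic part $Q$. So the maps $S^k\varphi_{F_s}^k$ have linear part $P^k$, preserve $V_k$, and agree with $\varphi_F^k$ on $V_k$. Their $W_k$-components are $P^kw+O(|z||w|)$, uniformly in $s$. Since $P^k-\id$ is invertible on $W_k$, all their fixed points near $0$ lie in $V_k$. By \eqref{eq:flow}, the only one is $0$. Thus, by (F1),
\[
\HFn_*(\psi^k)\cong\HFn_*\bigl(\varphi_F^k|_{V_k}\times P^k|_{W_k}\bigr).
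\]

By (F2), the second factor shifts degrees by $\delta(P^k|_{W_k})=\delta_k$. For the first factor, use the family $\varphi_F^t|_{V_k}$, $t\in[\epsilon,k]$. Its fixed point is uniformly isolated by \eqref{eq:flow}, and its mean index is zero because $A$ has real eigenvalues. We conclude by (F1), (F3) and the symmetry in Lemma \ref{lem:dual}.
\end{proof}

\section{Proof of the main theorems}

We prove Theorem \ref{thm:existence} first and Theorem \ref{thm:index} second. The two proofs are independent, and Theorem \ref{thm:main} is deduced from them at the end.

\subsection{Proof of Theorem \ref{thm:existence}}

We show by induction on $n\geq0$ that every balanced $P$ has the following property.
\begin{itemize}
\item[($*$)] There are a $T$-invariant polynomial $F=Q+O(|z|^3)$ and a $T$-invariant Lipschitz function $L$ near $0$, with $L(0)=0$, such that $L\circ\varphi_F-L\geq c|z|^K$ for some $c>0$ and $K\geq1$, and $C_*(F|_{V_1})\neq0$.
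\end{itemize}
This suffices. Indeed, $S\circ\varphi_F$ then has linear part $P$, satisfies \eqref{eq:lyap}, and is visible by Lemma \ref{lem:floer}. For $n=0$ there is nothing to prove. Below, $c$ and $C$ are positive constants that may change from line to line.

\medskip
\noindent\textbf{Step 1.} \emph{No isotropic eigenvectors.} Suppose that no eigenvector of $P$ with eigenvalue on the unit circle is $\kappa$-isotropic. Real vectors are isotropic, so $\pm1$ are not eigenvalues. If $\lambda$ is a unit eigenvalue, then $\kappa$ is definite on $\ker(P-\lambda)$. Since $P$ preserves $\kappa$, the image of $P-\lambda$ is $\kappa$-orthogonal to this kernel, so there is no non-trivial Jordan block at $\lambda$. Hence $\sigma_P(\lambda)\neq0$, and $\lambda$ is a root of unity because $P$ is balanced.

Therefore $P$ is the symplectic direct sum of a hyperbolic matrix and of planar rotations of finite orders $d\geq3$. On the hyperbolic summand, take $F=Q$. There is a quadratic form whose derivative along $e^{tA}$ is positive definite, and we take $L$ to be its average over $T$. On a plane $\C$ carrying a rotation of order $d$, take $F=\Re z^d$ and $L=\pm\Im z^d$, with the sign for which $dL(X_F)=d^2|z|^{2d-2}$.

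The sums of these functions satisfy $dL(X_F)\geq c|z|^K$ near $0$ for some $K$. Integrating over unit time gives the inequality in ($*$). The space $V_1$ lies in the hyperbolic summand, so $F|_{V_1}$ is a non-degenerate quadratic form and has non-zero critical groups.

\medskip
\noindent\textbf{Step 2.} \emph{Symplectic reduction.} Otherwise, there is a $\kappa$-isotropic eigenvector $e$ with eigenvalue $\lambda$ on the unit circle. If $\lambda=\pm1$, we take $e$ real and set $E=\R e$. If not, let $E$ be spanned by $\Re e$ and $\Im e$. In both cases $E$ is $\omega$-isotropic and $T$-invariant, and $A|_E=0$. We obtain a $T$-invariant orthogonal splitting
\[
V=V'\oplus E\oplus JE,\qquad z=(v,q,p),\qquad \omega=\omega|_{V'}+dp\wedge dq.
\]
Since $A|_E=0$, the form $Q$ does not depend on $q$. So $Q=Q'(v)+R(v,p)$, where the quadratic form $R$ vanishes when $p=0$.

The map $P'$ induced by $P$ on $E^\omega/E\cong V'$ is the product of $S|_{V'}$ and the time-one map of $Q'$, and this is its Jordan decomposition. Reducing a Hermitian form by an isotropic line does not change its signature, so $P'$ is balanced. Let $F'$, $L'$ and $K$ be given by ($*$) for $P'$. Put $m=20K$, and define
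\begin{align*}
F(v,q,p)&=F'(v)+R(v,p)+|z|^2\langle p,q\rangle,\\
L(v,q,p)&=-|p|+L'(v)^5+|q|^m.
\end{align*}
Both functions are $T$-invariant, and $F$ has quadratic part $Q$.

\medskip
\noindent\textbf{Step 3.} \emph{The Lyapunov inequality.} Hamilton's equations for $F$ read
\[
\dot p=-|z|^2p-2\langle p,q\rangle q,\qquad
\dot v=X_{F'}(v)+O(|p|),\qquad
\dot q=|z|^2q+O(|v|+|p|).
\]
Let $z(t)$ be the solution starting at a point $z=(v,q,p)$ close to $0$. For $t\in[0,1]$, Gronwall's inequality shows that $|z(t)|$ is comparable to $|z|$, that $|p(t)|$ is comparable to $|p|$, and that $v(t)=\varphi_{F'}^t(v)+O(|p|)$. We estimate the three terms of $L$ in turn.

The first equation gives $\frac d{dt}|p(t)|\leq-|z(t)|^2|p(t)|$, so
\[
|p|-|p(1)|\geq c|z|^2|p|.
\]
Next, $a^5-b^5\geq(a-b)^5/16$ whenever $a\geq b$, and the Lipschitz constant of $(L')^5$ on the ball of radius $r$ is $O(r^4)$. Hence
\[
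L'(v(1))^5-L'(v)^5\geq c|v|^{5K}-C|z|^4|p|.
\]
Finally, the third equation gives
\[
|q(1)|^m-|q|^m\geq\int_0^1|q(t)|^{m+2}\,dt-C|z|^{m-1}\bigl(|v|+|p|\bigr).
\]
For small $z$, the first estimate absorbs the two errors that contain $|p|$. Therefore
\begin{equation}\label{eq:increment}
L(z(1))-L(z)\geq c|z|^2|p|+c|v|^{5K}+\int_0^1|q(t)|^{m+2}\,dt-C|z|^{m-1}|v|.
\end{equation}
There are three cases.
\begin{itemize}
\item Suppose $|v|\geq|z|^4$. Then $|z|^{m-1}|v|\leq|z|^3|v|^{5K}$, so the second term absorbs the last. The right-hand side is at least $c|z|^m$.
\item Suppose $|v|<|z|^4$ and $|p|\geq|z|^2$. Then the last term is $O(|z|^{m+3})$, while the first is at least $c|z|^4$.
\item Suppose $|v|<|z|^4$ and $|p|<|z|^2$. The last term is again $O(|z|^{m+3})$. Now $|q(t)|=|z|+O(|z|^2)$ on $[0,1]$, so the integral is at least $c|z|^{m+2}$.
\end{itemize}
In every case, \eqref{eq:increment} yields $L\circ\varphi_F-L\geq c|z|^{m+2}$ near $0$.

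\medskip
\noindent\textbf{Step 4.} \emph{Visibility.} If $\lambda\neq1$, then $V_1\subset V'$ and $F|_{V_1}=F'|_{V_1}$, so we are done by induction. If $\lambda=1$, then $V_1=V_1'\oplus E\oplus JE$, where $V_1'=V_1\c V'$ denotes the part of $V_1$ lying in $V'$. On $V_1$, consider
\[
F_s=F'(v)+sR(v,p)+\bigl(|q|^2+|p|^2+s|v|^2\bigr)\langle p,q\rangle,\qquad s\in[0,1].
\]
At a critical point near $0$, the equation $\langle\partial_qF_s,p\rangle=0$ forces $p=0$. Then $\partial_vF_s=0$ forces $v=0$, and $\partial_pF_s=0$ forces $q=0$. The function $(|q|^2+|p|^2)\langle p,q\rangle$ has the same sign as $\langle p,q\rangle$, and hence the same critical groups. By (C1) and (C2),
\[
C_*(F|_{V_1})\cong C_{*-1}(F'|_{V'_1})\neq0.
\]
This proves ($*$) for $P$, and with it the theorem. \qed

\subsection{Proof of Theorem \ref{thm:index}}

Condition \eqref{eq:lyap} is preserved by conjugation, with the same $K$. By Lemmas \ref{lem:uniform} and \ref{lem:normal}, we may therefore replace $\varphi$ by a model $\psi=S\circ\varphi_F$ as in Subsection \ref{sec:model}. By Lemma \ref{lem:floer}, $C_*(F|_{V_1})\neq0$.

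\medskip
\noindent\emph{Proof of} (i). Suppose that $P$ is not balanced. By \eqref{eq:sigma}, some character $\chi$ of infinite order has $\sigma(\chi)\neq0$. Only finitely many characters occur in $V$, so after replacing $\chi$ by a positive power we may assume that $\sigma(\chi^l)=0$ for all $l\geq2$.

Let $U$ be the fixed subspace of $\ker\chi$. Since $\chi\colon T\to S^1$ is onto, the complexification of $U$ is $\bigoplus_{l\in\Z}V_{\chi^l}$, and there is a $\xi$ with $w_\chi(\xi)=1$. In the notation of Lemma \ref{lem:wall}, we have $U_0=V_1$. By \eqref{eq:signature} applied to $U$, the signature of $\mu_\xi|_{U_1}$ is
\[
\pm2\sum_{l\geq1}\sigma(\chi^l)=\pm2\sigma(\chi)\neq0.
\]
Thus $\mu_\xi|_{U_1}$ and $-\mu_\xi|_{U_1}$ have different indices. By Lemma \ref{lem:wall}, the group $C_*(F|_{V_1})$ is isomorphic to a non-trivial shift of itself. This is impossible, since it is non-zero and supported in finitely many degrees.

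So $P$ is balanced. Only $N$-th roots of unity now contribute to the product in \eqref{eq:rho}, and $N$ is even if $P$ has a negative eigenvalue. Hence $N\Delta\in2\Z$.

\medskip
\noindent\emph{Proof of} (ii). The eigenvalues of $S$ on $W_N$ are not roots of unity. By (i), each weight space of $W_N$ is a sum of two $\kappa$-isotropic subspaces. Choosing these compatibly with complex conjugation, we split $W_N$ into two $S$-invariant Lagrangian subspaces. The map equal to $\id$ on one and to $-\id$ on the other is anti-symplectic and commutes with $S$. Hence $\delta(S^k|_{W_N})=0$ for every $k\geq1$.

Consequently, both $V_k\subset V_N$ and $\delta_k$ are determined by $S^k|_{V_N}$, which depends only on $k$ modulo $N$. The claim follows from Lemma \ref{lem:floer}.

\medskip
\noindent\emph{Proof of} (iii). If $N$ divides $k$, then $V_k=V_N$ and $\delta_k=0$. Choose $\xi$ with $w_\chi(\xi)\neq0$ for every character of infinite order that occurs in $V$. Then $\ker\xi=V_N$, and $\mu_\xi|_{W_N}$ has index $n-n_N$ by (i) and \eqref{eq:signature}. Lemma \ref{lem:floer}, and Lemma \ref{lem:wall} with $U=V$, give
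\[
\HFn_j(\psi^k)\cong C_{n_N+j}(F|_{V_N})\cong C_{n+j}(F).
\]

By the symmetry in Lemma \ref{lem:dual}, it remains to identify $C_*(F)$ with $CH_*(\psi)$. Choose $l\geq1$ such that $S^l$ lies in the identity component of $T$, and join it to the identity by a path $S_s$ in $T$. By \eqref{eq:flow}, a small ball isolates the origin for all the maps $S_s\circ\varphi_F^l$. Therefore
\[
CH_*(\psi)\cong CH_*(\psi^l)\cong CH_*(\varphi_F^l)\cong C_*(F),
\]
where the last isomorphism is Lemma \ref{lem:dual}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Part (i) is Theorem \ref{thm:index}(i) together with Theorem \ref{thm:existence}. If $1$ is not an eigenvalue of $P$, every germ with linear part $P$ is visible, so (ii) follows from (i).

It remains to construct a germ when $1$ is an eigenvalue. Let $e$ be a real unit vector with $Pe=e$. Then $Se=e$ and $Ae=0$. Write $z=qe+z'$ with $z'$ orthogonal to $e$, and set
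\[
F(z)=Q(z)+\tfrac13q^3+q|z'|^2,\qquad L(z)=\omega(e,z).
\]
Both functions are $T$-invariant. Since $Ae=0$, the derivative of $Q$ in the direction $e$ vanishes identically. Thus
\[
dL(X_F)=\omega(e,X_F)=dF(e)=|z|^2.
\]
Integrating over unit time, we see that $S\circ\varphi_F$ satisfies \eqref{eq:lyap} with $K=2$. All the germs we have constructed are real analytic. \qed

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
Let $n$ be even, and let $P$ be the direct sum of $n/2$ planar rotations by $2\pi\theta$ and $n/2$ planar rotations by $-2\pi\theta$, with $\theta$ irrational. Then $P$ is balanced and elliptic, and no power of $P$ has $1$ as an eigenvalue. Apply Theorem \ref{thm:main}, and recall that every germ extends to a Hamiltonian diffeomorphism supported in a small Darboux ball.

Conversely, consider a fixed point that is isolated to finite order, elliptic, and non-degenerate for all iterates. By Theorem \ref{thm:main}, each of its eigenvalues has zero Krein signature, and so has even multiplicity. The multiplicities of the eigenvalues in the upper half-plane add up to $n$. Hence $n$ is even.
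\end{proof}

\section{Examples}\label{sec:examples}

We close with two explicit examples, both modeled on Moser's monotone function \cite{Mo}. Fix an irrational $\theta\in(0,1)$ and an integer $m\geq1$.

\begin{ex}[A polynomial automorphism]
On $T^*\C^m$, with the real inner product $\langle\cdot,\cdot\rangle$, define
\[
\varphi(q,p)=\bigl(e^{2\pi i\theta}q',\,e^{2\pi i\theta}p'\bigr),\qquad
q'=q+|p|^2p,\qquad p'=p+|q'|^2q'.
\]
This is a composition of two symplectic shears and the cotangent lift of a rotation. Its linear part is diagonalizable with eigenvalues $e^{\pm2\pi i\theta}$. The function $L=\langle q,p\rangle$ satisfies
\[
L\circ\varphi-L=|p|^4+|q'|^4.
\]
Thus \eqref{eq:lyap} holds with $K=4$, and the origin is the only bounded full orbit in $\R^{4m}$.
\end{ex}

\begin{ex}[A convex Reeb flow]
Use coordinates $(w,z_1,z_2)$ on $\C\times\C^m\times\C^m$, and scale the symplectic form so that Hamilton's equations are $\dot\zeta=i\,\partial H/\partial\bar\zeta$. Write $|z|^2=|z_1|^2+|z_2|^2$ and $M=(z_1\cdot z_2)\bar w$, where the dot is the complex bilinear pairing. Let
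\[
H=|w|^2+\theta|z_1|^2+(1-\theta)|z_2|^2+|z|^2\Re M.
\]
For small $\epsilon>0$, the component of $\{H=\epsilon\}$ near the origin is an analytic, strictly convex hypersurface. It carries the closed characteristic $\gamma=\{z=0,\ |w|^2=\epsilon\}$, whose Floquet multipliers are $e^{\pm2\pi i\theta}$.

The flow of the quadratic part of $H$ preserves $M$, and a direct computation gives
\[
\frac d{dt}\Im M=2(\Re M)^2+\tfrac12|z|^2\bigl(|z|^2|w|^2-|z_1\cdot z_2|^2\bigr).
\]
Since $|z_1\cdot z_2|\leq|z|^2/2$, the right-hand side is at least $c|z|^4$ near $\gamma$. A full orbit staying near $\gamma$ therefore has $z(t)\to0$ as $t\to\pm\infty$. Then $\Im M$ tends to zero at both ends, which forces $z\equiv0$. So $\gamma$ is an irrationally elliptic, locally maximal closed orbit of a dynamically convex Reeb flow on $S^{4m+1}$.
\end{ex}

\begin{thebibliography}{CGGM}

\bibitem[BC]{BC} T.~J. Bridges and R.~H. Cushman, Unipotent normal forms for symplectic maps, \emph{Physica D} 65 (1993).

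\bibitem[Ch]{Ch} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem[CGGM]{CGGM} E. \c{C}ineli, V.~L. Ginzburg, B.~Z. G\"urel and M. Mazzucchelli, Invariant sets and hyperbolic closed Reeb orbits, arXiv:2309.04576.

\bibitem[Co]{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, AMS, 1978.

\bibitem[DR]{DR} E.~N. Dancer and S. Rybicki, A note on periodic solutions of autonomous Hamiltonian systems emanating from degenerate stationary solutions, \emph{Differential Integral Equations} 12 (1999).

\bibitem[FaR]{FR} E.~R. Fadell and P.~H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, \emph{Invent. Math.} 45 (1978).

\bibitem[Fr]{Fr} J. Franks, The Conley index and non-existence of minimal homeomorphisms, \emph{Illinois J. Math.} 43 (1999).

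\bibitem[FrR]{FrR} J. Franks and D. Richeson, Shift equivalence and the Conley index, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem[Gi]{Gi} V.~L. Ginzburg, The Conley conjecture, \emph{Ann. of Math.} 172 (2010).

\bibitem[GG10]{GG10} V.~L. Ginzburg and B.~Z. G\"urel, Local Floer homology and the action gap, \emph{J. Symplectic Geom.} 8 (2010).

\bibitem[GG18]{GG18} V.~L. Ginzburg and B.~Z. G\"urel, Hamiltonian pseudo-rotations of projective spaces, \emph{Invent. Math.} 214 (2018).

\bibitem[GM]{GM} D. Gromoll and W. Meyer, On differentiable functions with isolated critical points, \emph{Topology} 8 (1969).

\bibitem[HLC]{HLC} U.~L. Hryniewicz and P. Le Calvez, Local 3D Weinstein conjecture, arXiv:2611.39584.

\bibitem[LCY]{LCY} P. Le Calvez and J.-C. Yoccoz, Un th\'eor\`eme d'indice pour les hom\'eomorphismes du plan au voisinage d'un point fixe, \emph{Ann. of Math.} 146 (1997).

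\bibitem[Mo]{Mo} J. Moser, Periodic orbits near an equilibrium and a theorem by Alan Weinstein, \emph{Comm. Pure Appl. Math.} 29 (1976).

\bibitem[Mr]{Mr} M. Mrozek, Leray functor and cohomological Conley index for discrete dynamical systems, \emph{Trans. Amer. Math. Soc.} 318 (1990).

\bibitem[SZ]{SZ} D. Salamon and E. Zehnder, Morse theory for periodic solutions of Hamiltonian systems and the Maslov index, \emph{Comm. Pure Appl. Math.} 45 (1992).

\bibitem[Sz]{Sz} A. Szulkin, Bifurcation for strongly indefinite functionals and a Liapunov type theorem for Hamiltonian systems, \emph{Differential Integral Equations} 7 (1994).

\end{thebibliography}

\end{document}
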